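\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\renewcommand{\k}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wGa}{\widehat{\Gamma}}
\newcommand{\bA}{\bar{A}}
\newcommand{\fX}{\mathsf{X}}
\newcommand{\fY}{\mathsf{Y}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fO}{\mathsf{0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
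\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Bifurcations determined by dual equations]{On the bifurcations of mass action networks which are determined by dual equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gale duality gives alternative equations for the positive equilibria of a mass action network, and Banaji has shown that these detect fold and cusp bifurcations. We determine exactly what local information they carry. First, the original and alternative equations are stably contact equivalent as families in the rate constants and conserved quantities. They therefore have the same singularities, of any corank and codimension, unfolded by the same parameters. Second, nothing more is determined: every family of vector fields in this contact class is realised, to any finite order, by a network with the same alternative equations. In the absence of conservation laws this network can be chosen to be bimolecular. We deduce a bound on the codimension of versally unfolded equilibria in full-rank networks, and show that bimolecular networks attain it for every singularity.

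\vspace{0.5cm}
\noindent
{\bf MSC.} 37G10, 92E20, 58K40
\end{abstract}

\maketitle

\section{Introduction}

Local bifurcations organise much of the multistationarity and oscillation found in reaction networks, but verifying their nondegeneracy and transversality becomes expensive as networks grow. For {\bf mass action networks}, Gale duality offers a shortcut. Positive equilibria are in bijection with the solutions of {\em alternative equations}, which often have far fewer variables \cite{BF}; see also \cite{MR}. By comparing Taylor coefficients up to third order, Banaji \cite[Theorem~23]{Ba} proved that, where the Jacobian matrix has a one-dimensional kernel, the nondegeneracy and transversality conditions for fold and cusp bifurcations hold for the original equations if and only if they hold for the alternative ones. He also gave an example in which the alternative equations miss a Bogdanov--Takens bifurcation. This raises the question of which local bifurcations they determine.

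We answer this question for all bifurcations defined by finitely many Taylor coefficients. Theorem~\ref{thm:equiv} shows that the two systems are {\em stably contact equivalent}, by transformations which leave the parameters fixed. There is no restriction on the kernel or on the order of degeneracy, and conserved quantities may serve as parameters. Theorem~\ref{thm:converse} shows that this is the best possible result. Given any solution of any alternative equations, and any family of vector fields in its contact class, we construct a network with {\em the same} alternative equations whose dynamics agree with that family to any prescribed order. Thus the alternative equations determine the contact class and nothing else. In the full-rank case, this remains true among bimolecular networks.

For a polynomial system with fixed coefficients, Bihan and Sottile \cite{BS} proved that Gale duality is an isomorphism of schemes, so that it preserves multiplicities; see also \cite[Theorem~4.2]{BDF} and, for reaction networks, \cite{FH}. Theorem~\ref{thm:equiv} is a counterpart with parameters, partitions and conservation laws. Its proof uses the familiar idea that the contact between two submanifolds does not depend on how they are presented \cite{Mo}. The use of contact equivalence for equilibria of vector fields is classical \cite{GS}, and \cite{JP} is a recent account. Theorem~\ref{thm:converse}, which takes most of the work, is in the tradition of jet realisation theorems such as \cite{Po} and of embeddings of dynamical systems in reaction networks \cite{Wi,Pl}. The new constraint is that the alternative equations are prescribed exactly.

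Section~\ref{secexamples} contains two examples. Sections~\ref{secprelim} and~\ref{secMA} recall contact equivalence and the alternative equations. The two theorems are stated and proved in Section~\ref{secmain}. In Section~\ref{seccor} we obtain the sharp codimension bound for full-rank networks, and a test which replaces the spectral hypothesis of \cite{Ba} for many of them.

\section{Motivating examples}
\label{secexamples}

The first example has bifurcations of every order in the sequence $A_1$ (fold), $A_2$ (cusp), $A_3$ (swallowtail), and so on. The terminology is explained in Sections~\ref{secprelim} and~\ref{secMA}.

\begin{example}
Fix $k \geq 1$ and consider the bimolecular network with reactions
\[
\fO \xrightarrow{a_s} \fX_s\,, \qquad \fX_1 \xrightarrow{b_s} \fX_1 + \fX_s\,, \qquad \fX_s + \fX_{s+1} \xrightarrow{d_s} \fX_{s+1}\,,
\]
where $s$ runs through $1, \ldots, 2k+2$ cyclically. Parameterise the fluxes of the $s$th triple by $(1,\alpha_s,1+\alpha_s)$, and let $r_s = b_s/a_s$. The alternative equations say that $\alpha_s/r_s$ does not depend on $s$, and that $\prod_s (1+\alpha_s)^{(-1)^s} = \prod_s (d_s/a_s)^{(-1)^s}$. With $\alpha_s = r_s(1+u)$ they reduce to
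\[
\psi := \sum_s (-1)^s \ln(1+w_s u) - \theta = 0\,,
\]
where $w_s = r_s/(1+r_s) \in (0,1)$ and $\theta \in \R$ are independent functions of the rate constants.

Let $\Pi$ be a monic polynomial with $k+1$ distinct roots in $(0,1)$. Take these roots as the $w_s$ with $s$ odd, and the roots of $\Pi - \eta$ as those with $s$ even, where $\eta \neq 0$ is small. The two products of the factors $1+w_su$ differ by $\pm\eta u^{k+1}$, so at $\theta = 0$ the function $\psi$ has a zero of order $k+1$. The derivatives $\psi_\theta = -1$ and $\psi_{w_s} = \pm u/(1+w_su)$ span all polynomials modulo $u^k$, by Vandermonde's determinant. The Jacobian matrix of the network has negative diagonal at equilibria, and it becomes triangular on deleting the first row and column. By Corollary~\ref{cor:Ak} and Proposition~\ref{prop:spectral}, the network has an $A_k$ bifurcation unfolded by its rate constants.
\end{example}

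The second example is a small instance of the phenomenon in Theorem~\ref{thm:converse}.

\begin{example}
\label{ex:two}
The mass action systems
\[
\begin{array}{l}\dot x = \k_1 - \k_2x + \k_3x^2\,,\\ \dot y = \k_4 - \k_5 y\,,\end{array}
\qquad \mbox{and} \qquad
\begin{array}{l}\dot x = x(\k_4 - \k_5y)\,,\\ \dot y = y(\k_1 - \k_2x + \k_3x^2)\,,\end{array}
\]
with one reaction for each term, have the same alternative equation $\alpha(1-\alpha) = \k_1\k_3/\k_2^2$. This equation has a fold at $\alpha = 1/2$. In the first network this always gives a fold bifurcation. In the second it never does, because the Jacobian matrix at the corresponding equilibrium is nilpotent.
\end{example}

\section{Preliminaries}
\label{secprelim}

\subsection{Notation}
We write $\R^n_+$ for the positive orthant, $\circ$ for the entrywise product and $D_v$ for the diagonal matrix with diagonal $v$. Functions act on vectors entrywise, and $x^A := \exp(A \ln x)$. A matrix is {\bf Hurwitz} if all its eigenvalues have negative real part. We use two elementary facts without comment. A smooth map which vanishes on $\{z=0\}$ is a smooth matrix multiple of $z$ (Hadamard's lemma). For positive vectors $a$ and $b$ we have $a-b = D(\ln a - \ln b)$, where $D$ is a positive diagonal matrix depending smoothly on $(a,b)$.

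\subsection{Contact equivalence}
A {\bf family} is a smooth germ $F(y,\beta)$, at a zero $(y_0,\beta_0)$, with as many components as $y$. Two families with the same parameters $\beta$ are {\bf contact equivalent} if
\begin{equation}
\label{eq:contact}
F'(\Psi(y,\beta),\beta) = M(y,\beta)F(y,\beta)\,,
\end{equation}
where $\Psi(\cdot,\beta)$ is a local diffeomorphism, $\Psi$ respects base points, $M$ is an invertible matrix, and both are smooth. They are {\bf stably contact equivalent}, written $F \sim F'$, if $(F,z)$ and $(F',z')$ are contact equivalent for some additional variables $z$ and $z'$. The {\bf singularity} of $F$ is the class of $F(\cdot,\beta_0)$ under $\sim$.

Let $\Nor F$ be the space of germs of maps of $y$, with as many components as $F$, modulo those of the form $F_y\,a + L F$ at $\beta = \beta_0$, where $a(y)$ is a vector and $L(y)$ is a matrix. Its dimension is the {\bf codimension} of the singularity. A set of parameters $\beta_i$ unfolds $F$ {\bf versally} if the classes of the derivatives $F_{\beta_i}$ span $\Nor F$. The following facts are standard \cite{GS,Ma}.

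\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $F = (F_1,F_2)$ and $y = (u,z)$, with $\partial_zF_2$ invertible, and let $z = \zeta(u,\beta)$ solve $F_2=0$. Then $F \sim F_1(u,\zeta(u,\beta),\beta)$. In particular $F \sim \psi$ for some family $\psi(u,\beta)$ with $\psi_u = 0$ at the base point. We call such a $\psi$ a {\bf reduction} of $F$.
\item[(b)] Any two reductions of $F$ are contact equivalent.
\item[(c)] If $F \sim F'$, there is an isomorphism $\Nor F \cong \Nor F'$ taking each $F_{\beta_i}$ to $F'_{\beta_i}$.
\item[(d)] A family of vector fields is stably contact equivalent to its restriction to a parameter-dependent centre manifold, by transformations of any prescribed finite smoothness.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $F_2$ as a coordinate in place of $z$, and apply Hadamard's lemma to $F_1$.

(b) Both reductions have $\dim\ker F_y$ variables. Write \eqref{eq:contact} for $(\psi,z)$ and $(\psi',z')$ in block form. On $z=0$ it gives $\psi'(\Psi_1,\beta) = M_{11}\psi$ and $\Psi_2 = M_{21}\psi$. At the base point, differentiating \eqref{eq:contact} gives $M_{12} = 0$ and $\partial_u\Psi_2 = 0$. So $M_{11}$ and $\partial_u\Psi_1$ are invertible.

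(c) Differentiating \eqref{eq:contact} in $y$ and $\beta_i$ shows that $a \mapsto (Ma)(\Psi^{-1}(\cdot))$ induces such an isomorphism. To pass from $(F,z)$ to $F$, restrict to $z=0$ and drop the last components.

(d) Choose coordinates in which the centre manifold is $\{z=0\}$. The $z$-component of the vector field vanishes there and has invertible $z$-derivative, so (a) applies.
\end{proof}

The singularity has {\bf type $A_k$} if a reduction $\psi$ is scalar and
\begin{equation}
\label{eq:Ak}
\partial_u^j\psi = 0 \quad (0 \leq j \leq k)\,, \qquad \partial_u^{k+1}\psi \neq 0
\end{equation}
at the base point. It then has codimension $k$, and a set of parameters $\beta_i$ unfolds it versally if and only if
\begin{equation}
\label{eq:Akversal}
\rank\big(\partial_u^j\partial_{\beta_i}\psi\big)_{0 \leq j < k,\; i} = k\,.
\end{equation}
An equilibrium is {\bf simply degenerate} if its only eigenvalue on the imaginary axis is a simple zero. An {\bf $A_k$ bifurcation} is a simply degenerate equilibrium at which the equation on the centre manifold satisfies \eqref{eq:Ak} and \eqref{eq:Akversal}.

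In Section~\ref{seccor} we also need two theorems of singularity theory \cite{Mather,Ma}. Suppose that $F$ has finite codimension.
\begin{enumerate}
\item[(V1)] If $\beta$ unfolds $F$ versally and a family $V(\xi,\sigma)$ has the same singularity as $F$, then $V \sim F(\cdot,\beta(\sigma))$ for some smooth map $\beta(\sigma)$.
\item[(V2)] For large $N$, the $N$-jets of germs contact equivalent to $F(\cdot,\beta_0)$ form a submanifold $\mathcal{O}$ of jet space, and every germ whose $N$-jet lies in $\mathcal{O}$ is contact equivalent to $F(\cdot,\beta_0)$. A family $F'$ through such a germ is versal if and only if the map taking $(y,\beta)$ to the $N$-jet of $F'(\cdot,\beta)$ at $y$ is transverse to $\mathcal{O}$ at the base point.
\end{enumerate}

\section{Mass action systems: original and alternative equations}
\label{secMA}

\subsection{The original equations}
An $(n,m,r)$ network has $n$ species, $m$ reactions and a stoichiometric matrix $\Gamma \in \Z^{n \times m}$ of rank $r$. Its mass action system is $\dot x = \Gamma(\k \circ x^A)$, where the rows of $A \in \Z_{\geq 0}^{m \times n}$ are the sources and $\k \in \R^m_+$ is the vector of rate constants. The network is {\bf full-rank} if $r=n$, and {\bf bimolecular} if every source and product has at most two molecules. All equilibria considered are positive, and we assume that the flux cone $\mC := \ker\Gamma \cap \R^m_+$ is nonempty.

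Let the rows of $Z$ be a basis of $\ker\Gamma^\top$, so that the stoichiometric classes are the sets $Zx = K$. Write $\Gamma = B\wGa$, where $\wGa$ consists of $r$ independent rows of $\Gamma$, and choose $B'$ with $ZB' = I$. In the coordinates $x = B\xi + B'K$ the system on a class is
\[
\dot\xi = g(\xi,\beta) := \wGa\big(\k \circ (B\xi + B'K)^A\big)\,, \qquad \beta := (\k,K)\,.
\]

\subsection{The alternative equations}
We follow \cite{BF,Ba}. Let $\mP$ be a partition of the reactions into $p$ blocks over which the network {\bf factors}, meaning that $\ker\Gamma$ is the direct sum of its projections onto the blocks. The trivial partition is always allowed. Let $\bm{1}_\mP$ be the $m \times p$ matrix of indicator vectors of the blocks. Choosing a flat cross section of $\mC$ in each block gives an open polyhedron $Y \subseteq \R^{m-r-p}$ and an affine map $h \colon Y \to \mC$ such that
\[
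\R^p_+ \times Y \to \mC\,, \qquad (\lambda,\alpha) \mapsto (\bm{1}_\mP\lambda) \circ h(\alpha)\,,
\]
is a diffeomorphism. Put $\bA := [A\,|\,\bm{1}_\mP]$ and $s_\mP := \rank\bA - p$. Let the rows of $W$ be a basis of $\ker\bA^\top$, let the columns of $Q$ be a basis of $\ker\bA$, and let $G$ satisfy $\bA G\bA = \bA$. Write $\widehat{Q}$ and $\widehat{G}$ for the first $n$ rows of $Q$ and $G$. For $y = (\alpha,\mu) \in Y \times \R_+^{n-s_\mP}$ define
\[
X(y,\k) := (h(\alpha)/\k)^{\widehat{G}} \circ \mu^{\widehat{Q}}\,, \qquad
f(y,\beta) := \begin{pmatrix} h(\alpha)^W - \k^W\\ ZX(y,\k) - K\end{pmatrix}.
\]
The {\bf alternative equations} are $f=0$. The map $X(\cdot,\k)$ takes their solutions bijectively to the equilibria on the class $K$ \cite[Theorem~3.21]{BF}, and we say that such points {\bf correspond}.

A network $\mN'$ has {\bf the same alternative equations} as $\mN$ if, for suitable choices in this construction, its alternative equations are $f(y,\k,K) = 0$, where $f$ belongs to $\mN$ and $\k$ is a surjective monomial function of the rate constants of $\mN'$. We call $\k$ the {\bf effective rate constants} of $\mN'$.

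\section{Main results}
\label{secmain}

\begin{theorem}
\label{thm:equiv}
For every network, and at every pair of corresponding zeros, $g \sim f$ as families in $\beta = (\k,K)$. Consequently $g$ and $f$ have the same singularity, and a set of parameters unfolds one versally if and only if it unfolds the other versally. Moreover there is a sign $\varsigma = \pm 1$, depending only on the network and the choices made in Section~\ref{secMA}, such that
\[
\sgn\det g_\xi = \varsigma\,\sgn\det f_y
\]
at all pairs of corresponding zeros.
\end{theorem}

\begin{corollary}
\label{cor:Ak}
At a simply degenerate equilibrium, let $\psi$ be a reduction of $f$. After a change of coordinate and a positive time rescaling, both of any prescribed finite smoothness, the equation on the centre manifold is $\dot u = \pm\psi(u,\beta)$. In particular, for every $k$, the network has an $A_k$ bifurcation unfolded by a given set of parameters if and only if $\psi$ satisfies \eqref{eq:Ak} and \eqref{eq:Akversal}.

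If the equilibrium has $n_-$ eigenvalues with negative real part, then a nearby nondegenerate equilibrium attracts within the centre manifold if and only if $(-1)^{n_-}\varsigma\det f_y < 0$ there.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:basic}(b,d), the vector field on the centre manifold is contact equivalent to $\psi$. In one dimension this is the first claim. The product of the eigenvalues other than the small one has sign $(-1)^{n_-}$, which gives the last claim.
\end{proof}

\begin{remark}[folds and cusps]
For a family $(\psi(u,\beta),z)$ with $\psi$ scalar, conditions B2--B5 of \cite{Ba} read $\psi_{uu}=0$, $\psi_\beta \neq 0$, $\psi_{uuu} \neq 0$ and \eqref{eq:Akversal} with $k=2$. They are invariant under contact equivalence \cite[Propositions~11 and~13]{Ba}. So Theorem~\ref{thm:equiv} contains \cite[Theorem~23]{Ba}. Since $g_\k$ is surjective, the rate constants unfold every $A_1$ singularity versally.
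\end{remark}

We turn to the converse. Let $V(\xi,\sigma)$ be a family of vector fields based at the origin, and let $N \geq 1$. Another family {\bf realises $V$ to order $N$} if a smooth $\sigma$-dependent change of coordinates and a positive time rescaling bring it to the form
\begin{equation}
\label{eq:realise}
\dot\xi = V(\xi,\sigma) + O(|w|) + O_{N+1}\,, \qquad \dot w = Hw + O\big(|w|\,|(\xi,w,\sigma)|\big) + O_{N+1}\,,
\end{equation}
where $H$ is Hurwitz and $O_{N+1}$ denotes terms of order $|(\xi,\sigma)|^{N+1}$. If the eigenvalues of $V$ all lie on the imaginary axis, the centre manifold of \eqref{eq:realise} is then attracting, and the vector field on it agrees with $V$ to order $N$ \cite{Carr}.

\begin{theorem}
\label{thm:converse}
Let $\mN$ be a network with alternative equations $f=0$, let $\beta(\sigma) = (\k(\sigma),K(\sigma))$ be smooth, and let $y_0$ be a zero of $f(\cdot,\beta(0))$. Let $V(\xi,\sigma)$ be any family of vector fields which is stably contact equivalent to $f(\cdot,\beta(\sigma))$ at $(y_0,0)$. Then for each $N \geq 1$ there are a network $\mN'$ and smooth rate constants $\k'(\sigma)$ such that:
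\begin{enumerate}
\item[(i)] $\mN'$ has the same alternative equations as $\mN$, with effective rate constants $\k(\sigma)$;
\item[(ii)] on the class $K(\sigma)$, at the equilibrium corresponding to $y_0$, the mass action system of $\mN'$ realises $V$ to order $N$.
\end{enumerate}
If $\mN$ is full-rank, then $\mN'$ can be chosen full-rank and bimolecular.
\end{theorem}

\begin{remark}[what the alternative equations determine]
Consider a property of families which, for some $N$, holds for $V$ exactly when it holds for a family realising $V$ to order $N$. The usual local bifurcations, with their nondegeneracy and transversality conditions, are of this kind. By the two theorems, the property holds for all networks with given alternative equations, at a given solution and along given parameters, if and only if it holds throughout the stable contact class.

For example, every nondegenerate solution of every system of alternative equations corresponds, in suitable networks, to Hopf, Bautin and Hopf--Hopf bifurcations. Every $A_1$ solution corresponds in suitable networks to Bogdanov--Takens and fold--Hopf bifurcations. In particular, no condition on $f$ can replace the hypothesis of simple degeneracy in Corollary~\ref{cor:Ak}.
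\end{remark}

\subsection{Proof of Theorem~\ref{thm:equiv}}
On $\Omega := \R^n_+ \times \mC$ define
\[
E(x,c,\beta) := \big(\ln(\k \circ x^A) - \ln c\,,\; Zx - K\big)\,.
\]
We express $E$ in two systems of coordinates, each valid on all of $\Omega$ and smooth in $\beta$.

{\bf First coordinates.} Choose $R$ such that $\binom{\wGa}{R}$ is invertible. Then $R$ is injective on $\ker\Gamma$. Put $z_1 = R(\k \circ x^A - c)$ and $z_2 = Zx-K$, and define $\xi$ by $x = B\xi + B'(K+z_2)$. Then $(\xi,z_1,z_2)$ are coordinates on $\Omega$. Multiplying the first component of $E$ by a positive diagonal matrix gives $\k \circ x^A - c$. Multiplying next by $\binom{\wGa}{R}$ gives $(g(\xi,\k,K+z_2),z_1)$. Since $g$ is a polynomial, $g(\xi,\k,K+z_2) - g(\xi,\beta)$ is a matrix multiple of $z_2$. Hence
\begin{equation}
\label{eq:M1}
(g(\xi,\beta),z_1,z_2) = M_1E\,,
\end{equation}
with $M_1$ smooth and everywhere invertible.

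{\bf Second coordinates.} Write $c = (\bm{1}_\mP\lambda) \circ h(\alpha)$, $\omega = (\ln x,-\ln\lambda)$ and $b = \ln(h(\alpha)/\k)$. The first component of $E$ is $\bA\omega - b$. Choose $T$ such that $[Q\,|\,T]$ is invertible, and define $\mu$ and $\zeta$ by
\[
\omega = Gb + Q\ln\mu + T\zeta\,.
\]
Then $(y,\zeta) = (\alpha,\mu,\zeta)$ are coordinates on $\Omega$. The matrix $I - \bA G$ annihilates $\im\bA = \ker W$, so it equals $UW$ for some $U$. Multiplying by $W$ gives $W = WUW$, so $WU=I$. Thus
\[
\bA\omega - b = \bA T\zeta - UWb\,.
\]
The square matrix $[\bA T\,|\,-U]$ is invertible, because $\bA T$ is injective with image $\ker W$ and $WU=I$. Also, $Wb$ is a positive diagonal multiple of $h(\alpha)^W - \k^W$. Finally, $x = X(y,\k)$ when $\zeta=0$, so $Zx-K$ differs from $ZX(y,\k)-K$ by a matrix multiple of $\zeta$. Hence
\begin{equation}
\label{eq:M2}
(f(y,\beta),\zeta) = M_2E\,,
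\end{equation}
with $M_2$ smooth and everywhere invertible.

By \eqref{eq:M1} and \eqref{eq:M2}, each zero of $E$ gives a pair of corresponding zeros, every such pair arises in this way, and $g \sim E \sim f$ there. Lemma~\ref{lem:basic}(c) gives the claim about versality. Differentiating the two identities at a zero shows that $\det g_\xi$ and $\det f_y$ differ by a factor formed from $\det M_1$, $\det M_2$ and the Jacobian determinants of the two coordinate systems. These are continuous and nonzero on the connected set $\Omega \times \R^m_+ \times \R^{n-r}$, so the factor has constant sign. \qed

\subsection{Preliminary lemmas}
For the proof of Theorem~\ref{thm:converse} we temporarily allow {\bf Laurent networks}, in which $A$ and $\Gamma$ are arbitrary integer matrices. Their alternative equations are defined as before. Operation (d) below is the splitting of reactions familiar from inheritance theory \cite{BBHinherit}.

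\begin{lemma}
\label{lem:ops}
Each of the following operations gives a Laurent network with the same alternative equations and the same value of $m-r-p$.
\begin{enumerate}
\item[(a)] Add a species, with concentration $z$, and two reactions which only produce and consume one molecule of it, at rates $\rho^+x^{a^+}$ and $\rho^-x^{a^-}z$. Multiply the rate of the $j$th old reaction by $(zx^{a^--a^+})^{\nu_j}$, for any $\nu \in \Z^m$. Let the old reactions change $z$ according to any integer vector in the row space of $\Gamma$.
\item[(b)] Replace $\Gamma$ by an integer matrix with the same kernel and image.
\item[(c)] Multiply all rates by the same monomial.
\item[(d)] In a full-rank network, split a reaction vector as a sum of two integer vectors. Let the first half keep its rate and also produce one molecule of a new species. Let the second half consume this molecule, at a rate proportional to its concentration times a monomial in the old species.
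\end{enumerate}
In (a) the effective rate constants are $\k \circ (\rho^+/\rho^-)^{\nu}$. In the other cases they are $\k$.
\end{lemma}

\begin{proof}
(a) The new kernel is $\ker\Gamma \oplus \R(1,1)$ and the new image is $\im\Gamma \oplus \R$. We make the two new reactions a block, extend $h$ by $(1,1)$, and extend $Z$ by a zero column. Consider the linear system whose matrix is the new $\bA$, with right-hand side $(b,b^+,b^-)$. Its last two equations determine the two new unknowns in terms of the old unknowns $\omega$. The remaining equations become
\[
\bA\omega = b - (b^- - b^+)\nu\,.
\]
So we may obtain the new $W$, and the old species' rows of the new $\widehat{G}$, by composing $W$ and $\widehat{G}$ with the map $(b,b^+,b^-) \mapsto b - (b^- - b^+)\nu$. The old species' rows of $\widehat{Q}$ are unchanged. This map sends $(\ln h,0,0)$ to $\ln h$, and $\ln(\k,\rho^+,\rho^-)$ to $\ln(\k \circ (\rho^+/\rho^-)^\nu)$, as required.

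(b) The construction uses only $\ker\Gamma$ and $\im\Gamma$.

(c) Since $\bm{1} \in \im\bm{1}_\mP$, this changes neither $\im\bA$ nor the first $n$ components of the solutions of $\bA\omega = b$. So $W$, $\widehat{G}$ and $\widehat{Q}$ can be retained.

(d) In the new kernel the two halves have equal flux. We put them in the same block and repeat the relevant entry of $h$. The new species occurs in only one source, so the new $W$ is the old one extended by a zero column. The network is still full-rank, so $Z$ is empty and $f$ is unchanged.
\end{proof}

Rescaling an added species lets us multiply its differential equation by any positive constant. This changes the rate constants, but neither the network nor the effective rate constants.

Let $\mE$ be the ring of smooth germs at the origin in $(\xi,\sigma)$, with $\xi \in \R^r$, and let $\mm$ be its maximal ideal. Square brackets denote images in the finite-dimensional algebra $\mE/\mm^{N+1}$. The next lemma says that the error in a singular perturbation can be corrected exactly to order $N$.

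\begin{lemma}
\label{lem:slow}
Let $\mI \subseteq \mm$ be an ideal, and consider a smooth system
\[
\dot\xi = \Theta(\xi,z,\sigma,\tau)\,, \qquad \eps\dot z = \Phi(\xi,z,\sigma,\tau)\,, \qquad z \in \R^q\,,
\]
with an auxiliary parameter $\tau$ near $\tau_0$. Suppose that $\Phi$ vanishes on a smooth graph $z = z^0(\xi,\sigma,\tau)$, and let $V^\tau := \Theta(\xi,z^0,\sigma,\tau)$. Assume that
\begin{enumerate}
\item[(H1)] $V^\tau \in \mI^r$ for all $\tau$;
\item[(H2)] the map $\tau \mapsto [V^\tau] \in [\mI]^r$ is a submersion at $\tau_0$;
\item[(H3)] $\Phi_z$ is Hurwitz at the point of the graph with $(\xi,\sigma,\tau) = (0,0,\tau_0)$.
\end{enumerate}
Then for all small $\eps>0$ there is $\tau$ close to $\tau_0$ such that the system realises $V^{\tau_0}$ to order $N$ at $(0,z^0(0,0,\tau))$.
\end{lemma}

Here and below, a power of $\mI$ or $[\mI]$ denotes a Cartesian power.

\begin{proof}
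For $\chi \in \mI^q$ put $z = z^0 + \chi$. By Hadamard's lemma and (H1), both $\Phi$ and $\Theta$, evaluated at $z$, have entries in $\mI$. Hence the invariance equation
\[
[\Phi - \eps\, z_\xi\,\Theta] = 0
\]
takes values in $[\mI]^q$. It depends on $\chi$ only through $[\chi]$, since the order lost in $z_\xi$ is restored by the factor $\Theta$. It is therefore a smooth square system for $[\chi]$ in a finite-dimensional space. At $\eps=0$ it has the solution $[\chi]=0$, where its derivative is multiplication by the invertible matrix $[\Phi_z]$. The implicit function theorem gives a smooth solution $[\chi](\tau,\eps)$ which vanishes at $\eps=0$. Choose representatives in $\mI^q$ by a fixed linear section, and put $z^* = z^0+\chi$.

The map $(\tau,\eps) \mapsto [\Theta(\xi,z^*,\sigma,\tau)] \in [\mI]^r$ equals $[V^\tau]$ at $\eps=0$. By (H2), it takes the value $[V^{\tau_0}]$ at some $\tau(\eps)$ tending to $\tau_0$. In the coordinates $(\xi,w)$ with $w = z-z^*$, the system now has the form \eqref{eq:realise}, with $H = \eps^{-1}\Phi_z - z^*_\xi\Theta_z$ evaluated at the base point. By (H3), $H$ is Hurwitz for small $\eps$.
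\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
We add fast catalysts whose concentrations equal $1$ at every equilibrium. They have no effect on the alternative equations, but they respond to the vector field and thereby multiply it by a matrix of our choice.

{\bf Step 1: reduction to $V = Mg$.} We abbreviate $g(\xi,\beta(\sigma))$ to $g$. By Theorem~\ref{thm:equiv}, $V \sim g$. So $(V,-w_1)$ is contact equivalent to $(g,1-u)$, for suitable numbers of additional variables $w_1$ and $u$, with $u$ based at $1$. The family $(g,1-u)$ belongs to the network obtained by adding reactions $\fO \rightleftarrows \fU_i$, which is covered by Lemma~\ref{lem:ops}(a). A system which realises $(V,-w_1)$ also realises $V$, since the enlarged matrix $H$ is block triangular. After changing coordinates in $V$ and translating $\xi$, we may therefore assume that the equilibrium is at $\xi=0$ and that
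\[
V = Mg\,, \qquad g = \wGa v\,, \qquad v := \k(\sigma) \circ x^A\,,
\]
with $M(\xi,\sigma)$ invertible. Let $\mI \subseteq \mm$ be the ideal generated by the entries of $g$.

{\bf Step 2: the catalysts.} Choose a matrix $M_0$ such that $BM_0$ has integer entries and $P := M(0)^{-1}M_0$ has all its eigenvalues in the open right half-plane. A suitable positive multiple of a rational approximation to $M(0)$ will do. Put $\gamma^* := M_0^{-1}V$, and let $\Gamma^*$ be a right inverse of $\wGa$. Since $g = M^{-1}M_0\gamma^*$, we have
\[
\gamma^* = \wGa\big(v \circ (\bm{1} + \pi)\big)\,, \qquad \pi := D_{1/v}\Gamma^*(I - M^{-1}M_0)\gamma^*\,.
\]
Now $\ln(\bm{1}+\pi) = D\pi$, where $D$ is smooth and diagonal with $D(0)=I$. So there is an $m \times r$ matrix $S$ over $\mE$ with
\begin{equation}
\label{eq:S}
\gamma^* = \wGa\big(v \circ \exp(S\gamma^*)\big)\,, \qquad (\wGa D_vS)(0) = I-P\,.
\end{equation}

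Let $x_0$ be the equilibrium at $\sigma=0$. The monomials in $x/x_0$ and $\exp\sigma$ span $\mE/\mm^{N+1}$. Choose a finite spanning list $e_k$ of them in which each member is listed twice, and note that $e_k(0)=1$. For a real array $\tau = (\tau_{jik})$, with $1 \leq j \leq m$ and $1 \leq i \leq r$, put $S^\tau_{ji} := \sum_k\tau_{jik}e_k$. The linear map $\tau \mapsto [S^\tau]$ is surjective. Because of the repetitions, we can choose $\tau_0$ with $[S^{\tau_0}] = [S]$ and with no zero entry.

Introduce variables $z_{jik}$ and a small parameter $\delta>0$, and consider the system
\begin{equation}
\label{eq:big}
\begin{gathered}
\dot\xi = M_0\gamma\,, \qquad \eps\dot z_{jik} = \delta\tau_{jik}\gamma_i + e_k^{-1}(1-z_{jik})\,,\\
\mbox{where} \quad \gamma := \wGa\tilde v\,, \qquad \tilde v_j := v_j\prod_{i,k}z_{jik}^{1/\delta}\,.
\end{gathered}
\end{equation}

{\bf Step 3: the hypotheses of Lemma~\ref{lem:slow}.} The right-hand sides of the fast equations vanish when $z_{jik} = 1 + \delta\tau_{jik}e_k\gamma_i$ and $\gamma$ solves
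\begin{equation}
\label{eq:gamma}
\gamma = \wGa(v \circ \exp\eta)\,, \qquad \eta_j := \sum_{i,k}\delta^{-1}\ln(1+\delta\tau_{jik}e_k\gamma_i)\,.
\end{equation}
This equation extends smoothly to $\delta=0$, where $\eta = S^\tau\gamma$. At the origin it has the solution $\gamma=0$, and the derivative there of its left side minus its right side is $P^\tau := I - (\wGa D_vS^\tau)(0)$. By \eqref{eq:S}, $P^{\tau_0} = P$ is invertible. So for $(\tau,\delta)$ near $(\tau_0,0)$ there is a unique small solution $\gamma(\xi,\sigma,\tau,\delta)$, and it is smooth. By Hadamard's lemma $\gamma = g + \Xi\gamma$, with $I - \Xi(0) = P^\tau$. Hence the entries of $\gamma$ generate $\mI$. This gives (H1), with $V^\tau = M_0\gamma$.

At $(\tau,\delta) = (\tau_0,0)$, the germ $\gamma^*$ solves \eqref{eq:gamma} modulo $\mm^{N+1}$, by \eqref{eq:S}. So $[\gamma] = [\gamma^*]$. Differentiating \eqref{eq:gamma} there in a direction $\tau'$ gives
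\[
(I - \wGa\widetilde{D}S^{\tau_0})\,\gamma' = \wGa\widetilde{D}\,S^{\tau'}\gamma\,, \qquad \widetilde{D} := D_{v \circ \exp\eta}\,.
\]
The matrix on the left is invertible, $\wGa\widetilde{D}$ has a right inverse, and $[S^{\tau'}\gamma]$ ranges over all of $[\mI]^m$. Thus $\tau \mapsto [\gamma] \in [\mI]^r$ is a submersion. We may therefore fix a small $\delta$ with $1/\delta$ an integer, and move $\tau_0$ slightly, so that $[V^{\tau_0}] = [V]$ and (H2) holds for this $\delta$. The entries of $\tau_0$ remain nonzero, and the eigenvalues of $P^{\tau_0}$ remain in the right half-plane.

At the base point $z = \bm{1}$, and the Jacobian matrix of the fast equations in $z$ is $-I + T_1T_2$, where
\[
(T_1\gamma)_{jik} = \tau_{jik}\gamma_i\,, \qquad T_2w = \wGa D_v\Big(\sum_{i,k}w_{jik}\Big)_j\,.
\]
Since $T_2T_1 = I - P^{\tau_0}$, each of its eigenvalues is $-1$ or an eigenvalue of $-P^{\tau_0}$. This gives (H3). By Lemma~\ref{lem:slow}, system \eqref{eq:big} realises $V$ to order $N$ for suitable $\eps$ and $\tau$.

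{\bf Step 4: the network.} In terms of concentrations, \eqref{eq:big} reads
\begin{equation}
\label{eq:laurent}
\dot x = BM_0\wGa\tilde v\,, \qquad \frac{\eps}{\delta|\tau_{jik}|}\,\dot z_{jik} = \sgn(\tau_{jik})(\wGa\tilde v)_i + \frac{1}{\delta|\tau_{jik}|e_k} - \frac{z_{jik}}{\delta|\tau_{jik}|e_k}\,.
\end{equation}
Up to rescaling the added species, this is the mass action system of a Laurent network $\mathcal{L}$, which is the same for all $\tau$ near $\tau_0$. It is obtained from $\mN$ by operation (b) of Lemma~\ref{lem:ops}, followed by operation (a) for each $z_{jik}$, with $a^+ = a^-$ and $\rho^+ = \rho^-$. So its effective rate constants are $\k(\sigma)$. Finally, multiply all rates by a high power of the product of all concentrations. This is operation (c) and a positive time rescaling, and it makes all sources and products nonnegative. The result is the required network $\mN'$.

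{\bf Step 5: the bimolecular network.} Suppose now that $\mN$ is full-rank. We return to $\mathcal{L}$, write $u = (x,z)$, and modify each reaction of $\mathcal{L}$ as follows. Let its rate be $\rho u^a$.

Given complexes $\mathsf{P}$ and $\mathsf{Q}$, each either $\fO$ or a single species already present, we can add a species $\fY$ with the reactions
\[
\mathsf{P} \to \mathsf{P} + \fY\,, \qquad \mathsf{Q} + \fY \to \mathsf{Q}\,.
\]
This is the standard division module of chemical computation \cite{Bu}. With unit rate constants, the steady value of $\fY$ is the quotient of the concentrations of $\mathsf{P}$ and $\mathsf{Q}$, where $\fO$ counts as $1$. By forming reciprocals and dividing repeatedly, we obtain a species $\fY_a$ with steady value $u^a$. Each module is an instance of operation (a). The freedom to choose $\nu$ in these operations lets us replace $u^a$ by the concentration of $\fY_a$ in the rate of our reaction.

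Next use operation (d) repeatedly to replace the reaction by $\fY_a \to \fY_a + \fC_1$, with rate constant $\rho$, followed by a chain with unit rate constants. The chain has a step $\fC_t \to \fC_{t+1} + \fU$ for each molecule $\fU$ which the reaction produces, and a step $\fC_t + \fU \to \fC_{t+1}$ for each molecule which it consumes. The species $\fC_{t+1}$ is omitted from the last step. The resulting network is full-rank and bimolecular. It has the same alternative equations as $\mN$, with effective rate constants $\k(\sigma)$.

Keep the factors in front of $\dot z_{jik}$ in \eqref{eq:laurent}. By rescaling, put the factor $\eps\eps'$ in front of the time derivatives of all the species $\fY$ and $\fC$. Treat these species and $z$ as the fast variables of Lemma~\ref{lem:slow}. For fixed $u$, the species $\fY$ and $\fC$ have a unique steady state, at which every step of a chain carries the flux $\rho u^a$. Hence $V^\tau$ is as in Step~3, and (H1) and (H2) still hold.

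Order the species $\fY$ and $\fC$ as they were introduced. Their block of the fast Jacobian matrix is then $1/\eps'$ times a triangular matrix with negative diagonal. The Schur complement of this block is the Hurwitz matrix of Step~3. As $\eps' \to 0$, the eigenvalues of the whole matrix split into those of order $1/\eps'$, asymptotic to the eigenvalues of the block, and those converging to the eigenvalues of the Schur complement. So (H3) holds for a fixed small $\eps'$, and Lemma~\ref{lem:slow} completes the proof. \qed

\section{Some corollaries and conclusions}
\label{seccor}

\subsection{The codimension of equilibria in full-rank networks}
For a full-rank network, $f = h(\alpha)^W - \k^W$. This is contact equivalent to $\varphi(\alpha) - \theta$, where $\varphi := W\ln h$ and $\theta := W\ln\k$. Part (i) of the next result extends the bounds for folds and cusps in \cite[Theorem~36]{BBH} and \cite[Proposition~33(i,iii)]{Ba}. Parts (ii) and (iii) show that it is sharp.

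\begin{corollary}
\label{cor:sharp}
\begin{enumerate}
\item[(i)] In an $(n,m,n)$ network which factors over a partition with $p$ blocks, an equilibrium versally unfolded by the rate constants has codimension at most $m-n-p$. In particular, an $A_k$ bifurcation requires $m \geq n+p+k$.
\item[(ii)] Every singularity of finite codimension $d$ occurs, versally unfolded by the rate constants, in a bimolecular $(n,n+d+1,n)$ network for some $n$.
\item[(iii)] Every family of vector fields whose singularity has finite codimension $d$ is realised to any given order, at a versally unfolded equilibrium, by a full-rank bimolecular network with $m-n-p=d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:equiv} we may work with $f$. If $s_\mP = n$, the derivatives $f_{\k_i}$ are constant vectors in $\R^{m-n-p}$, and the bound follows. If $s_\mP < n$, then $f$ does not depend on the variables $\mu$. So it vanishes on a line segment along which $f_y$ is a constant singular matrix. Restricting to this segment and pairing with a left null vector maps $\Nor f$ onto the germs in one variable. The codimension is then infinite, and there is no versal unfolding.

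(ii) We first construct the networks. For $1 \leq i \leq d$, let $L_{i,1},\ldots,L_{i,2k_i}$ be nonzero linear forms in $c_0,\ldots,c_d$ with nonnegative integer coefficients. Take the reactions
\[
\fO \to \fU_{0,1}\,, \qquad \fX_{i,1} \to \fX_{i,1} + \fU_{i,1}\,, \qquad \fX_{i,s} + \fX_{i,s+1} \to \fX_{i,s+1} \quad (s \bmod 2k_i)\,.
\]
For each $0 \leq j \leq d$ add a chain of reactions of the form $\fU_{j,t} \to \fX_{i,s} + \fU_{j,t+1}$, ending with a reaction $\fU_{j,t} \to \fO$. The number of steps in chain $j$ which release $\fX_{i,s}$ is the coefficient of $c_j$ in $L_{i,s}$.

Each species is consumed by exactly one reaction, and there are $d+1$ other reactions, so $m = n+d+1$. If these others have fluxes $c_0,\ldots,c_d$, a flux vector lies in $\ker\Gamma$ exactly when chain $j$ carries $c_j$ and $\fX_{i,s}$ is consumed at the rate $L_{i,s}(c)$. So the network is full-rank. We use the trivial partition and the cross section $c = (1,\alpha)$, with $\alpha \in \R^d_+$. Inspecting the sources shows that $\ker\bA^\top$ is spanned by the alternating sums around the $d$ cycles of reactions consuming the $\fX_{i,s}$. Hence
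\[
\varphi_i(\alpha) = \sum_s(-1)^s\ln L_{i,s}(1,\alpha)\,.
\]
By padding with the form $c_0$, we can make each $\varphi_i$ any integer combination of functions $\ln L(1,\alpha)$.

Put $t = \alpha - \bm{1}$. Up to constants, these functions are $\ln(1+b \cdot t)$, where $b$ is any rational point with $b \geq 0$ and $\sum b_i \leq 1$. Their jets span all jets without constant term, to any order. Indeed, a linear functional annihilating them gives a polynomial in $b$ which must vanish identically. Its homogeneous parts then vanish, so the functional annihilates every power $(b \cdot t)^j$, and hence every monomial.

Now let $\psi(u)$, with $u \in \R^a$, be a reduction of the given singularity. The constant vectors are independent in $\Nor\psi$. Complete them to a basis by maps $\pi_1,\ldots,\pi_{d-a}$ which vanish at $0$, and define
\[
\varphi^0(u,u') := \Big(\psi(u) + \sum_iu'_i\pi_i(u)\,,\; u'\Big)\,, \qquad u' \in \R^{d-a}\,.
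\]
By Lemma~\ref{lem:basic}(a), the family $\varphi^0 - \theta$ has the given singularity and is versal. Take $N$ as in (V2). Choose real combinations $\varphi_i$ of the functions $\ln L(1,\alpha)$ such that $\varphi$ agrees with $\varphi^0(t)$ to order $N+1$, up to a constant. The $N$-jet map of $\varphi - \theta$ then meets $\mathcal{O}$ transversally. It still does so, at a nearby point, when the real coefficients are replaced by close rational ones. Multiply $\varphi$ by a common denominator, and apply (V2) and Theorem~\ref{thm:equiv}.

(iii) Apply (V1) and Theorem~\ref{thm:converse} to the network from (ii). By Lemma~\ref{lem:ops} the value of $m-n-p$ is preserved, and by Theorem~\ref{thm:equiv} so is versality.
\end{proof}

\subsection{Simple degeneracy in full-rank networks}
Although $f$ cannot decide simple degeneracy, one further vector often does. Fix a full-rank network and a flux $c \in \mC$, and put $J := \Gamma D_cA$. Each $x \in \R^n_+$ is an equilibrium for $\k = c/x^A$, with Jacobian matrix $JD_{1/x}$. All these equilibria have the same $\alpha$ and the same $\k^W$, and hence the same singularity and versality. For other work on obstructions to simplicity of a zero eigenvalue, see \cite{Va}.

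\begin{proposition}
\label{prop:spectral}
Suppose that $J$ has no zero diagonal entry and has a one-dimensional kernel. Let $q$ and $\ell$ be right and left null vectors.
\begin{enumerate}
\item[(i)] If $\ell \circ q = 0$, then none of these equilibria is simply degenerate.
\item[(ii)] If $\ell \circ q \neq 0$, then they are simply degenerate for all $x$ outside a proper algebraic subset. This is always the case when $n \leq 3$.
\end{enumerate}
Thus a versally unfolded $A_k$ singularity of $f$ gives an $A_k$ bifurcation with flux $c$ if and only if $\ell \circ q \neq 0$.
\end{proposition}

\begin{proof}
Put $d = 1/x$ and write $\chi(z,d) := \det(zI - JD_d) = z\tilde\chi(z,d)$. The adjugate of $J$ is a nonzero multiple of $q\ell^\top$. So $\tilde\chi(0,d)$ is a nonzero constant times $(\prod_id_i)\sum_i\ell_iq_ix_i$, which proves (i).

Now let $\ell \circ q \neq 0$. Suppose that $\tilde\chi(z,d)$ and $\tilde\chi(-z,d)$ have a common irreducible factor $\Pi$ in $\R[z,d]$. As $\chi$ is homogeneous and monic of degree $n$ in $z$, the factor $\Pi$ is homogeneous and can be taken monic in $z$, say of degree $e$. Since $\tilde\chi(0,\cdot) \neq 0$, we have $\Pi \neq z$, so $\Pi$ involves some $d_i$. Both $\Pi(z,d)$ and $\Pi(-z,d)$ divide $\chi$, which has degree one in $d_i$. They are therefore proportional, and $\Pi$ has no term in $z^{e-1}$. The cofactor $\chi/\Pi$ does not involve $d_i$, so neither does the coefficient of $z^{n-1}$ in $\chi$. But this coefficient is $-\sum_jJ_{jj}d_j$, a contradiction.

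Hence the resultant in $z$ of $\tilde\chi(z,d)$ and $\tilde\chi(-z,d)$ is a nonzero polynomial in $d$. Off its zero set, $\tilde\chi$ has no root on the imaginary axis. Finally, no row or column of $J$ is zero, so $q$ and $\ell$ each have at least two nonzero entries. Their supports must meet if $n \leq 3$.
\end{proof}

The condition on the diagonal is mild for bimolecular networks. As $\Gamma c = 0$, we have $J_{ii} = \sum_j\Gamma_{ij}c_j(A_{ji}-1)$, and in a bimolecular network no term of this sum is positive; compare \cite{BH}. So $J_{ii}<0$ as soon as species $i$ is changed by a reaction whose source does not contain exactly one molecule of it. The second network of Example~\ref{ex:two} has $\ell \circ q = 0$ at its fold. At the fold in \cite[Example~1]{Ba} we find $\ell \circ q = (1,-2)$. The line $x = 2y$ on which $\sum_i\ell_iq_ix_i$ vanishes gives the exceptional set $\k_3 = \frac{2}{3}\k_4$ found there.

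\subsection{Closing remarks}
Theorems~\ref{thm:equiv} and~\ref{thm:converse} identify the local information in the alternative equations as the stable contact class. Any question about equilibria which is invariant under contact equivalence can be settled in the dual variables. Any other local question needs more information about the network.

The networks constructed in Theorem~\ref{thm:converse} are large, and we have not tried to minimise them. When there are conservation laws we have not shown that $\mN'$ can be bimolecular, because the intermediate species of Step~5 would enter the conserved quantities. It would be interesting to know which alternative equations arise from bimolecular networks in that case.

\small
\begin{thebibliography}{99}

\bibitem{Ba} M.~Banaji. On the computation of fold and cusp bifurcations in mass action networks via dual equations. arXiv:2609.07265, 2026.

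\bibitem{BBH} M.~Banaji, B.~Boros and J.~Hofbauer. Bifurcations in planar, quadratic mass-action networks with few reactions and low molecularity. {\em Nonlinear Dynamics} 112:21425--21448, 2024.

\bibitem{BBHinherit} M.~Banaji, B.~Boros and J.~Hofbauer. The inheritance of local bifurcations in mass action networks. arXiv:2312.12897.

\bibitem{BF} M.~Banaji and E.~Feliu. Positive equilibria in mass action networks: geometry and bounds. arXiv:2409.06877.

\bibitem{BDF} F.~Bihan, A.~Dickenstein and J.~Forsg{\aa}rd. Sparse systems with high local multiplicity. arXiv:2402.08410.

\bibitem{BS} F.~Bihan and F.~Sottile. Gale duality for complete intersections. {\em Ann. Inst. Fourier} 58:877--891, 2008.

\bibitem{BH} B.~Boros and J.~Hofbauer. Limit cycles in mass-conserving deficiency-one mass-action systems. {\em Electron. J. Qual. Theory Differ. Equ.}, 2022.

\bibitem{Bu} H.~J.~Buisman, H.~M.~M.~ten Eikelder, P.~A.~J.~Hilbers and A.~M.~L.~Liekens. Computing algebraic functions with biochemical reaction networks. {\em Artificial Life} 15:5--19, 2009.

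\bibitem{Carr} J.~Carr. {\em Applications of Centre Manifold Theory}. Springer, 1981.

\bibitem{FH} E.~Feliu and M.~Helmer. Multistationarity and bistability for fewnomial chemical reaction networks. arXiv:1807.02991.

\bibitem{GS} M.~Golubitsky and D.~G.~Schaeffer. {\em Singularities and Groups in Bifurcation Theory}, Volume~I. Springer, 1985.

\bibitem{JP} M.~R.~Jeffrey and P.~C.~C.~R.~Pereira. A catastrophe theory of vector fields. arXiv:2612.00521, 2026.

\bibitem{Ma} J.~Martinet. {\em Singularities of Smooth Functions and Maps}. Cambridge University Press, 1982.

\bibitem{Mather} J.~N.~Mather. Stability of $C^\infty$ mappings, III: Finitely determined map-germs. {\em Publ. Math. IH\'ES} 35:127--156, 1968.

\bibitem{Mo} J.~A.~Montaldi. On contact between submanifolds. {\em Michigan Math. J.} 33:195--199, 1986.

\bibitem{MR} S.~M\"uller and G.~Regensburger. Parametrized systems of generalized polynomial inequalities via linear algebra and convex geometry. arXiv:2306.13916.

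\bibitem{Pl} T.~Plesa. Mapping dynamical systems into chemical reactions. arXiv:2406.03473.

\bibitem{Po} P.~Pol\'a\v{c}ik. Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. {\em J. Differential Equations} 89:244--271, 1991.

\bibitem{Va} N.~Vassena. Structural obstruction to the simplicity of the eigenvalue zero in chemical reaction networks. arXiv:2205.12655.

\bibitem{Wi} T.~Wilhelm. Chemical systems consisting only of elementary steps -- a paradigma for nonlinear behavior. {\em J. Math. Chem.} 27:71--88, 2000.

\end{thebibliography}

\end{document}
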